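\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\AHur}{{\sf Hur}}
\newcommand{\AConf}{{\sf Conf}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ul}{\underline}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{Hurwitz Monodromy and Alternating Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group with a unique minimal normal subgroup, assumed nonabelian. We partition the fiber of any Hurwitz cover with group $G$ into explicit blocks. The monodromy group contains the product of the alternating groups of these blocks once the total number of branch points is at least $|G|^{100}$, with no condition on the conjugacy classes or on their individual multiplicities. In the same range we classify, for every centerless $G$, the components with alternating or symmetric monodromy. These results strengthen the full-monodromy theorem of Roberts and Venkatesh. We also answer their question about its homological condition.
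\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
A Hurwitz parameter $h=(G,C,\nu)$ consists of a finite centerless group $G$, a list $C=(C_1,\dots,C_r)$ of conjugacy classes, and a list $\nu=(\nu_1,\dots,\nu_r)$ of multiplicities. It gives unramified covers
\[
\AHur_h\longrightarrow \AHur_h^*\longrightarrow \AConf_\nu
\]
of the space of branch divisors. A connected cover is \emph{full} if its monodromy group contains the alternating group on a fiber. An arbitrary cover is \emph{quasi-full} if its monodromy group contains the product of the alternating groups of its components.

Roberts and Venkatesh \cite[Theorem 5.1]{RV} fix $G$ and a list $C$ of distinct classes. They prove that $\AHur_h^*\to\AConf_\nu$ is quasi-full for all $\nu$ with $\min_i\nu_i$ large exactly when three conditions hold:
\begin{enumerate}
\item[1.] $G$ is pseudosimple;
\item[2.] each $C_i$ is unambiguous;
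\item[3.] $|H_2(G^{[2]},C^2)|=|H_2(G,C)|^2$.
\end{enumerate}
The terms are recalled in \S\ref{lifting} and \S\ref{prelim}. The threshold in this theorem is not explicit. Even for a fixed simple group it leaves out infinitely many parameters, since every class has to occur many times. Moreover, when a condition fails, the theorem does not say what the monodromy is. We address all three points, treating for each $G$ every parameter outside an explicit finite set.

Sections~\ref{setting} and \ref{blocks} fix the setting and define blocks. Section~\ref{relative} proves the connectivity statement that we need. Section~\ref{main} states the two main theorems and works out the pseudosimple case. The theorems are proved in Sections~\ref{proofA} and \ref{proofB}, and Section~\ref{examples} gives examples.

\subsection{The block-monodromy theorem}\label{introthm}
Write $|\nu|=\sum\nu_i$. For simple groups our result reads as follows.

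\medskip
\noindent\emph{Let $G$ be a nonabelian finite simple group and let $h=(G,C,\nu)$ be any Hurwitz parameter with $|\nu|\ge |G|^{100}$. Then the lifting invariant classifies the components of $\AHur_h^*$, and $\AHur_h^*\to\AConf_\nu$ is quasi-full.}
\medskip

\noindent Classes may be repeated, and any number of the $\nu_i$ may equal $1$.

The general statement, Theorem~\ref{A}, allows any $G$ whose unique minimal normal subgroup is nonabelian. It drops Conditions~2 and~3 altogether. The fiber is divided into blocks by a test that compares two tuples directly, and pure braids realize arbitrary even permutations of all the blocks independently. The theorem also covers the unquotiented space $\AHur_h$. Theorem~\ref{B} is a converse valid for every centerless $G$: a component is full exactly when it is a single block for a quotient group of this kind.

For pseudosimple groups with unambiguous classes, we compute the action on the set of blocks in terms of linking numbers. This reduces Condition~3 to one commutator identity for each pair of classes. It also settles the question of \cite[\S6.5]{RV} on when Condition~3 is equivalent to the more explicit Condition~E. For each of Conditions 1, 2, and 3, we exhibit infinitely many full covers for which that condition fails.

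The closest earlier refinement of \cite{RV} is due to Kuperberg and Samperton \cite[\S4]{KS}. They take $G$ simple, with $k$ branch points in a class and $k$ in its inverse, trivial lifting invariant, and $k$ sufficiently large. The commutator subgroups of wreath products appearing in Theorem~\ref{A} are their Rubik groups. We obtain multiple transitivity from connectivity for subgroups of powers of $G$, as in \cite{DT} and \cite{RV}. Our connectivity statement is a relative version of the Conway--Parker theorem. Its proof uses the monoid of braid orbits and the manipulation of repeated entries from \cite{FV,EVW,Wood}. Landesman and Levy \cite{LL} prove homological stability as a single multiplicity grows, and Sawin and Wood \cite{SW} study other homologically defined abelian covers of Hurwitz spaces. We do not use the results of these last two papers.

\section{Hurwitz covers and braid groups}\label{setting}

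This section translates Hurwitz covers into braid actions, following \cite[\S\S3--4]{RV}, and records two standard braid moves.

\subsection{Fibers}
We write $g^k=k^{-1}gk$ and $[g,k]=g^{-1}g^k$. The braid group $\Br_n$ acts on the right on $n$-tuples in any group, with $\sigma_i$ replacing $(g_i,g_{i+1})$ by $(g_{i+1},g_i^{g_{i+1}})$. The action preserves the product of a tuple and the subgroup it generates. Let $P\subseteq\Br_n$ be the pure braid group.

In a Hurwitz parameter $h=(G,C,\nu)$, the group $G$ is finite, nontrivial and centerless. The $C_i$ are nonidentity classes generating $G$, not necessarily distinct. The $\nu_i$ are positive integers with $\prod[C_i]^{\nu_i}=1$ in $G^{\ab}$. Put $n=|\nu|$. Give the first $\nu_1$ strands color $1$, the next $\nu_2$ color $2$, and so on, and let $\Br_\nu\supseteq P$ be the group of braids preserving the colors.

For a finite group $E$, let $\cG(E)$ be the set of $n$-tuples which generate $E$ and have product $1$. Let $\cG_h\subseteq\cG(G)$ consist of the tuples whose entries of color $i$ lie in $C_i$. Let $\Aut(G,C)$ be the group of automorphisms preserving each $C_i$. The monodromy actions of $\AHur_h$ and $\AHur_h^*$ are the actions of $\Br_\nu$ on
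\[
\cF_h=\cG_h/\Inn(G),\qquad \cF_h^*=\cG_h/\Aut(G,C).
\]

We also view $x\in\cG(E)$ as a surjection from $F=\langle\gamma_1,\dots,\gamma_n\mid\gamma_1\cdots\gamma_n\rangle$ to $E$. Braids act through automorphisms of $F$, and a pure braid sends each $\gamma_i$ to a conjugate of itself. Put $x^*=\ker x$, and $Z^*=\{x^*:x\in Z\}$ for $Z\subseteq\cG(E)$. Then $\cG(E)^*=\cG(E)/\Aut(E)$ and $\cG_h^*=\cF_h^*$.

For $x=(g_1,\dots,g_n)\in\cG(E)$, the braid $\sigma_1\cdots\sigma_{n-1}$ rotates $x$ cyclically, and $\sigma_1\cdots\sigma_{n-1}^2\cdots\sigma_1$ conjugates $x$ by $g_1$. So conjugation by any entry of $x$ is achieved by a pure braid in which that strand circles all the others once. In particular, $\cG_h/\Br_\nu=\cF_h/\Br_\nu$.

\subsection{Lifting invariants}\label{lifting}
For commuting $g,z\in G$, let $\langle g,z\rangle\in H_2(G)$ be the commutator of their lifts to a Schur cover. Let $H_2(G)_C$ be generated by these elements for $g\in\bigcup C_i$, and put $H_2(G,C)=H_2(G)/H_2(G)_C$. The corresponding quotient $\tilde G_C$ of the Schur cover contains classes $\tilde C_i$ mapping bijectively to the $C_i$. Fix such classes. Lifting the entries of $x\in\cG_h$ to them and multiplying gives the lifting invariant $\lambda(x)\in H_2(G,C)$. Up to inversion and a trivialization of torsors, this is the invariant of \cite[\S4]{RV}. It is constant on $\Br_\nu$-orbits.

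The Conway--Parker theorem says that $\lambda:\cG_h/\Br_\nu\to H_2(G,C)$ is bijective if the $C_i$ are distinct and $\min_i\nu_i$ is large enough \cite[Lemma 4.1]{RV}, \cite{Wood}. We use it only in Lemma~\ref{link}, to compare our invariants with $\lambda$.

\subsection{The monoid of braid orbits}
Fix a finite group $E$. Let $\cM$ be the monoid, under concatenation, of braid orbits $[x]$ of tuples in $E$ of all lengths. The group $E$ acts on $\cM$ by conjugation. Writing $\bar b\in E$ for the product of the entries of $b$, one has
\begin{equation}\label{swap}
ab=b\,a^{\bar b}\qquad(a,b\in\cM).
\end{equation}
Thus elements with product $1$ are central. Given $e\ge1$, a \emph{run} is a tuple consisting of $e$ copies of an element $g$ with $g^e=1$.

\begin{Lemma}\label{runs}
\begin{enumerate}
\item If $y$ has product $1$ and $g$ lies in the subgroup generated by $x$, then a pure braid takes $(x,y)$ to $(x,y^g)$.
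\item If $g^e=1$ and $g$ occurs more than $e$ times in $x$, then $[x]=[x_0][g]^e$, where $x_0$ generates the same subgroup as $x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1) we may assume that $g$ is an entry of $x$. By \eqref{swap}, $y$ can slide past any entry without changing anything. Slide it to the left of $g$, apply the move $(y,g)\mapsto(g,y^g)$, and slide $y^g$ back.

For (2), take $e$ copies of $g$ to the right end by moves $(g,k)\mapsto(k^{g^{-1}},g)$. The other entries are conjugated by powers of $g$, and $g$ remains among them.
\end{proof}

\section{Blocks}\label{blocks}

In this section we define an invariant of a pair of tuples. Throughout, $N$ is a nontrivial perfect normal subgroup of a finite group $E$.

\subsection{Definition}
Let $\tN\to N$, $u\mapsto\ul u$, be the universal central extension. Its kernel is $H_2(N)$, and it has a unique homomorphism over $N$ to any central extension of $N$. The conjugation action of $E$ on $N$ therefore lifts to $\tN$, with $\ul u$ acting as conjugation by $u$. The semidirect product $\hat E=E\ltimes\tN$ has two homomorphisms to $E$:
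\[
\rho(gu)=g,\qquad \rho'(gu)=g\ul u .
\]

For $x=(g_i)\in E^n$ and $\bu=(u_i)\in\tN^n$, form the tuple $\hat x=(u_i^{-1}g_iu_i)$ in $\hat E$. Then $\rho(\hat x)=x$, and we put $x^{\bu}=\rho'(\hat x)=(g_i^{\ul u_i})$. Define
\begin{equation}\label{delta}
\delta_x(\bu)=(g_1\cdots g_n)^{-1}\prod_{i=1}^n u_i^{-1}g_iu_i
=\prod_{i=1}^n[g_i,u_i]^{g_{i+1}\cdots g_n}\in\tN .
\end{equation}
Its image in $N$ compares the products of $x$ and $x^{\bu}$. When these products agree, it lies in $H_2(N)$.

\begin{Lemma}\label{cocycle}
One has $\delta_x(\bu\bv)=\delta_x(\bu)\,\delta_{x^{\bu}}(\bv)$. For each $\beta\in\Br_n$ there is $\bu'$ with $(x^{\bu})^\beta=(x^\beta)^{\bu'}$ and $\delta_{x^\beta}(\bu')=\delta_x(\bu)$.
\end{Lemma}

\begin{proof}
The entry $\hat g_i$ of $\hat x$ acts on $\tN$ in the same way as $g_i^{\ul u_i}$. Collecting terms as in \eqref{delta} therefore gives $\prod v_i^{-1}\hat g_iv_i=(\prod\hat g_i)\,\delta_{x^{\bu}}(\bv)$, which is the first claim.

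The elements of $\hat E$ which are $\tN$-conjugate to their image under $\rho$ form a union of conjugacy classes. So $\hat x^\beta$ is the tuple attached to $x^\beta$ and some $\bu'$. It has the same product as $\hat x$, which proves the second claim.
\end{proof}

Write $x\approx x'$ if $x'=x^{\bu}$ for some $\bu$ with $\delta_x(\bu)=1$. By the lemma, this is an equivalence relation preserved by $\Br_n$. Its classes in $\cG(E)$ are the \emph{blocks}. All tuples in a block have the same image in $E/N$. Simultaneous conjugation by an element of $N$ preserves every block, as one sees by taking all the $u_i$ equal.

\subsection{The difference of two tuples}
For $g\in E$, let $K_g$ be the set of commutators $[g,z]$ with $z\in\tN$ and $g^{\ul z}=g$. It is a subgroup of $H_2(N)$. For a list $C$ of classes generating $E$, put
\[
K_C=\sum_{g\in\bigcup C_i}K_g,\qquad M_C=H_2(N)/K_C .
\]
We write these abelian groups additively. Taking $z\in H_2(N)$ shows that $E$ acts trivially on $M_C$.

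Suppose that $x$ has entries in $\bigcup C_i$. By \eqref{delta}, the values $\delta_x(\mathbf z)$ with $x^{\mathbf z}=x$ form the subgroup $K'=\sum_iK_{g_i'}$ of $K_C$, where $g_i'=g_i^{g_{i+1}\cdots g_n}$. Hence
\[
\Delta(x,x^{\bu})=\delta_x(\bu)\bmod K_C\ \in\ \tN/K_C
\]
depends only on the two tuples. Lemma~\ref{cocycle} gives
\begin{equation}\label{Delta}
\Delta(x,x'')=\Delta(x,x')\Delta(x',x''),\qquad \Delta(x^\beta,x'^\beta)=\Delta(x,x').
\end{equation}

Suppose further that $x$ generates $E$ and meets every $C_i$. Each $g_i'$ acts trivially on $H_2(N)$ modulo $K'$, and the $g_i'$ generate $E$. So $K'$ is $E$-stable, and thus $K'=K_C$. This gives the following test.

\medskip
\noindent\emph{Two tuples $x,x'\in\cG_h$ lie in the same block exactly when their corresponding entries are $N$-conjugate and $\Delta(x,x')\in M_C$ vanishes.}

\section{A relative Conway--Parker theorem}\label{relative}

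In this section we show that a block lies in a single braid orbit, provided that the frequently occurring classes generate a subgroup containing $N$. Nothing is asked of the other classes.

\subsection{Statement}
Keep $E$ and $N$ as in Section~\ref{blocks}, and let $q\ge\max(|E|,|\tN|)$ be an integer. Note that $q\ge60$.

\begin{Proposition}\label{RCP}
Let $x\in E^n$ generate $E$. Suppose that the conjugacy classes occurring at least $q^7$ times in $x$ generate a subgroup containing $N$.
\begin{enumerate}
\item Every element of $\tN$ equals $\delta_x(\bu)$ for some $\bu$ such that $x^{\bu}$ generates $E$.
\item Every $x'\approx x$ which generates $E$ lies in the $\Br_n$-orbit of $x$.
\end{enumerate}
\end{Proposition}

For the rest of the section, $c$ is the union of these classes and $R=\langle c\rangle$. Runs have length $e$, the exponent of $E$. The element
\[
\zeta=\prod_{g\in c}[g]^e\in\cM
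\]
is central and $E$-invariant.

\subsection{Representing $\tN$ by braid orbits}

\begin{Lemma}\label{w}
There are a power $\omega=\zeta^k$ with $k\le q^4$ and a map $w:\tN\to\cM$ such that, for all $u,v\in\tN$ and $g\in E$,
\[
\overline{w(u)}=\ul u,\qquad w(1)=\omega,\qquad w(u)w(v)=w(uv)\,\omega,\qquad w(u)^g=w(u^g).
\]
\end{Lemma}

\begin{proof}
For $j\ge2$, let $T_j$ be the set of elements $\zeta[y]$, where $y$ is a tuple in $c$ with exactly $(j-1)e|c_0|$ entries in each $R$-class $c_0\subseteq c$. These sets are $E$-stable and satisfy $T_iT_j\subseteq T_{i+j}$. Also $|T_2|\le q^{q^2}$. We will make one of them into a group.

First, $T_{j+1}=\zeta T_j$. Indeed, if $\zeta[y]\in T_{j+1}$, then $y$ has at least $2e|c_0|$ entries in $c_0$. The pigeonhole principle and Lemma~\ref{runs}(2) let us extract $|c_0|$ runs from each $c_0$. Since the entries of $\zeta$ generate $R$, Lemma~\ref{runs}(1) lets us conjugate these runs into a second copy of $\zeta$.

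Second, for each $a\in T_2$ choose an expression $a=\zeta[g_1]\cdots[g_l]$ and put
\[
a^\dagger=\zeta^{e-1}[g_l]^{e-1}\cdots[g_1]^{e-1}\in T_{2e-2}.
\]
Both $aa^\dagger$ and $a^\dagger a$ equal $\zeta^e\prod[g_i]^e$. Conjugating the runs gives
\begin{equation}\label{dagger}
aa^\dagger=a^\dagger a=\zeta^{2e}.
\end{equation}

\emph{Cancellation.} The positive integers $|T_j|$ can be halved at most $\log_2|T_2|$ times. So there is $i$ with $0\le i\le 8e\log_2|T_2|$ and $|T_{i+2+8e}|>\frac12|T_{i+2}|$. The surjection $\zeta^{8e}:T_{i+2}\to T_{i+2+8e}$ then has a fiber consisting of one element $s\zeta^i$, where $s\in T_2$. Put
\[
k=i+4e+2\le 8q^3\log_2q+4q+2\le q^4 .
\]
We claim that multiplication by $\zeta^{2e}$ is injective on $T_k=T_2\zeta^{i+4e}$. Suppose that $a,a'\in T_2$ and $a\zeta^{i+6e}=a'\zeta^{i+6e}$. Write $sa'a^\dagger=s'\zeta^{2e}$ with $s'\in T_2$. Then
\[
s'\zeta^{i+8e}=saa^\dagger\zeta^{i+6e}=s\zeta^{i+8e}.
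\]
By the choice of $s$ we get $s'\zeta^i=s\zeta^i$, and so $sa'a^\dagger\zeta^i=s\zeta^{i+2e}$. Multiply on the left by $s^\dagger$ and on the right by $a$. The result is $a'\zeta^{i+4e}=a\zeta^{i+4e}$, as claimed. Consequently $\zeta^l:T_k\to T_{k+l}$ is bijective for $l\le2e$, and in particular for $l\le4$.

\emph{The group.} Write elements of $T_k$ as $a=a_0\zeta^{k-2}$ with $a_0\in T_2$. Define $a*b\in T_k$ by
\[
(a*b)\zeta^2=a_0b=ab_0 .
\]
The two expressions show that this does not depend on the choice of $a_0$ or $b_0$. The operation is associative: after multiplication by $\zeta^4$, both bracketings of $a*b*f$ become $a_0b_0f_0\zeta^{k-2}$. It has identity $\omega=\zeta^k$. If $a*b=a*b'$, then multiplying by $a_0^\dagger$ gives $\zeta^{2e}b=\zeta^{2e}b'$, so $b=b'$. A finite monoid with left cancellation is a group. Thus $T_k$ is a group on which $E$ acts by automorphisms, and $ab=(a*b)\omega$.

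The map $a\mapsto\bar a$ is an $E$-equivariant homomorphism $T_k\to R$. Its kernel is central by \eqref{swap}. For $g\in c$ and $g'\in R$, its image contains $[g,g']$: replace the last entry of one run of $g$ in $\zeta^k$ by $g^{g'}$. These commutators generate the derived group of $R$, which contains the perfect group $N$. The preimage of $N$ in $T_k$ is therefore a central extension of $N$. Let $w$ be the unique homomorphism over $N$ from $\tN$ to this extension. Uniqueness makes it $E$-equivariant.
\end{proof}

\subsection{Proof of Proposition~\ref{RCP}}
For (1), Lemma~\ref{runs} gives $[x]=[x_0]\zeta^q$ with $x_0$ generating $E$. By Lemma~\ref{cocycle} we may assume that $x$ itself has this form. The elements $[g,u]$, with $g\in c$ and $u\in\tN$, generate an $E$-stable normal subgroup of $\tN$. The group $R\supseteq N$ acts trivially on the quotient, which is thus abelian and hence trivial. So every element of $\tN$ is a product of $q$ such commutators. By \eqref{delta}, conjugating the last entry of a run of $g$ by $u$ contributes the factor $[g,u]$ to $\delta_x$. Do this once in each of the $q$ copies of $\zeta$, and leave $x_0$ alone.

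For (2), we first show that every tuple $y$ and every $\bv$ satisfy
\begin{equation}\label{key}
[y^{\bv}]\,\omega^3=[y]\,w(\delta_y(\bv))\,\omega^2 .
\end{equation}
Computing $w(u^{-1})[g]w(u)$ in two ways by \eqref{swap} gives
\[
[g^{\ul u}]\,\omega^2=[g]\,w([g,u])\,\omega .
\]
Now \eqref{key} holds for the empty tuple. If it holds for $y$, and $\delta=\delta_y(\bv)$, then
\[
[y^{\bv}][g^{\ul u}]\omega^3=[y]w(\delta)[g^{\ul u}]\omega^2
=[y]w(\delta)[g]w([g,u])\omega=[y][g]\,w(\delta^g[g,u])\,\omega^2 .
\]
By \eqref{delta} this is \eqref{key} for $(y,g)$, completing the induction.

Let $x'=x^{\bu}$ with $\delta_x(\bu)=1$, and consider $\hat x\in\hat E^n$. Its entries have order dividing $e$. For each $E$-class $c_0\subseteq c$, extract from $\hat x$ a total of $3k|c_0|$ runs whose images under $\rho$ lie in $c_0$. Lemma~\ref{runs}(2) permits this, because
\[
3k|c_0|e+e|\hat E|\le3q^6+q^3<q^7 .
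\]
The remaining tuple $\hat y$ has the same product as $\hat x$ and generates the same subgroup. Hence $y=\rho(\hat y)$ and $y'=\rho'(\hat y)$ both generate $E$, and $y\approx y'$. The two images of each extracted run lie in the same $E$-class. So Lemma~\ref{runs}(1) gives $[x]=[y]\omega^3$ and $[x']=[y']\omega^3$. These are equal by \eqref{key}. \qed

\section{The block-monodromy theorem}\label{main}

This section states the main theorems. It then counts the blocks and explains the homological condition of \cite{RV} through the action of braids on them.

\subsection{Preliminary definitions}\label{prelim}
We call a finite group $G$ \emph{monolithic} if it has a unique minimal normal subgroup $N$ and $N$ is nonabelian. Then $N$ is a power of a simple group and has trivial centralizer. Almost simple groups are examples. The \emph{pseudosimple} groups of \cite{RV} are the monolithic groups with $G/N$ abelian. For these, a class is \emph{unambiguous} if it is a single $N$-class, and $G^{[k]}$ denotes the $k$-fold fiber power of $G$ over $G^{\ab}$.

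Blocks of a monolithic group are always taken with respect to $N$. Automorphisms permute the blocks $b$, so the \emph{starred blocks} $b^*$ partition $\cG(G)^*$. The set $\cG_h$ is a union of blocks.

Let $\Pi_h$ be the group of permutations of $\cG_h$ which commute with $\Aut(G,C)$ and preserve each block. The stabilizer $W_b$ of $b$ in $\Aut(G,C)$ acts freely on $b$ with quotient $b^*$. Hence
\[
\Pi_h\simeq\prod_{b^*\subseteq\cF_h^*}W_b\wr\Sym(b^*).
\]
Any braid which preserves all the blocks of $\cG_h$ acts through $\Pi_h$.

\subsection{Statement}

\begin{Theorem}[The block-monodromy theorem]\label{A}
Let $h=(G,C,\nu)$ be a Hurwitz parameter with $G$ monolithic and $|\nu|\ge|G|^{100}$.
\begin{enumerate}
\item Let $x_1,x_2,x_3\in\cG_h$ lie in one block and have distinct images in $\cF_h^*$. Then some pure braid acts by $x_1\mapsto x_2\mapsto x_3\mapsto x_1$ and fixes every product-one tuple in $G^n$ outside their $\Aut(G)$-orbits.
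\item The image of $P$ in $\Sym(\cG_h)$ contains the commutator subgroup of $\Pi_h$.
\item The monodromy group of $\AHur_h^*\to\AConf_\nu$ contains $\prod_{b^*\subseteq\cF_h^*}\Alt(b^*)$. A component is full exactly when its fiber is a single starred block.
\end{enumerate}
\end{Theorem}

Thus fullness can be tested on one tuple $x$. For each $\beta$ in a generating set of $\Br_\nu$, one asks whether $x^\beta\approx x^\alpha$ for some $\alpha\in\Aut(G,C)$. The next theorem shows that other groups give no further full covers.

\begin{Theorem}\label{B}
Let $h=(G,C,\nu)$ be any Hurwitz parameter with $|\nu|\ge|G|^{100}$, and let $O$ be an orbit of $\Br_\nu$ on $\cF_h^*$. The following are equivalent.
\begin{description}
\item[I] There are a monolithic quotient $E$ of $G$ and a block $b\subseteq\cG(E)$ meeting the image of $\cG_h$, such that $b^*$ is $\Br_\nu$-stable and isomorphic to $O$ as a $\Br_\nu$-set.
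\item[II] The component of $\AHur_h^*$ with fiber $O$ is full.
\end{description}
\end{Theorem}

\subsection{Counting blocks}

\begin{Proposition}\label{count}
Let $h$ be as in Theorem~\ref{A}. For each strand choose an $N$-class $c_i$ inside the class of its color. Suppose that the images of $c_1,\dots,c_n$ generate $G/N$ and have product $1$. Then $\cG_h\cap(c_1\times\dots\times c_n)$ consists of exactly $|M_C|$ blocks.
\end{Proposition}

\begin{proof}
Some $N$-class $c_0$ occurs at least $|G|^{99}$ times. Choose $x\in\prod c_i$ containing every element of $c_0$. The subgroup $S$ generated by $x$ contains $[c_0,N]$, a nontrivial normal subgroup of $N$. So it contains a simple factor of $N$. Since $SN=G$, it permutes these factors transitively, and hence $S=G$.

The tables of Schur multipliers \cite{Atlas} show that $|H_2(T)|\le|T|$ for every nonabelian finite simple group $T$. Therefore
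\begin{equation}\label{mult}
|H_2(N)|\le|N| ,
\end{equation}
and Proposition~\ref{RCP}(1) applies to $x$ with $q=|G|^2$. Let $\delta_x(\bu)$ run over all lifts of the inverse of the product of $x$. We obtain tuples in $\cG_h$ whose differences $\Delta$ take every value in $M_C$.
\end{proof}

\subsection{The homological condition}
Let $h=(E,C,\nu)$ be a Hurwitz parameter such that the derived group $N$ of $E$ is perfect and each $C_i$ is a single $N$-class. For $g\in C_i$ and $g'\in C_j$, choose $u\in\tN$ with $g^{g'}=g^{\ul u}$. Then
\[
\{g,g'\}=\Delta(g,g^{g'})=[g,u]\bmod K_C
\]
is a canonical lift of $[g,g']$ to $\tN/K_C$. Define
\[
\epsilon_{ij}=\{g',g\}\{g,g'\}\in M_C ,
\]
and let $L_C\subseteq M_C$ be generated by the $\epsilon_{ij}$. For $\beta\in\Br_\nu$ and $i\ne j$, let $\mathrm{lk}_{ij}(\beta)$ be half the signed number of crossings between strands of colors $i$ and $j$.

\begin{Lemma}\label{link}
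The element $\epsilon_{ij}=\epsilon_{ji}$ does not depend on $g$ and $g'$. It vanishes if an element of $C_i$ commutes with an element of $C_j$. For $x\in\cG_h$, $\beta\in\Br_\nu$ and $g\in C_j$,
\begin{equation}\label{lk}
\Delta(x,x^\beta)=\sum_{i<l}\mathrm{lk}_{il}(\beta)\,\epsilon_{il},\qquad
\Delta(x,x^g)=\sum_i\nu_i\,\epsilon_{ij}.
\end{equation}
There is an isomorphism $M_C/L_C\simeq H_2(E,C)$ taking $\Delta(x,x')$ to $\lambda(x)^{-1}\lambda(x')$.
\end{Lemma}

\begin{proof}
Fix any sequence of classes from $C$ and a braid $\beta$ preserving this sequence. For a tuple $x$ in these classes, $\Delta(x,x^\beta)$ lies in the central subgroup $M_C$. If $x'$ is another such tuple, \eqref{Delta} gives
\[
\Delta(x',x'^\beta)=\Delta(x,x')^{-1}\Delta(x,x^\beta)\Delta(x,x')=\Delta(x,x^\beta).
\]
So $\chi(\beta)=\Delta(x,x^\beta)$ is independent of $x$, and $\chi$ is a homomorphism. Its value is unchanged if we conjugate $\beta$ and permute the classes accordingly.

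The group $\Br_\nu$ is generated by conjugates of $\sigma_1$ involving one color and conjugates of $\sigma_1^2$ involving two. Since $E$ acts trivially on $M_C$, we can evaluate $\chi$ on these using two strands only. Taking equal entries gives $\chi(\sigma_1)=0$. For $\sigma_1^2$, put $y=(g,g')^{\sigma_1^{-1}}$. Applying $\sigma_1$ inside the first factor below, we get
\begin{align*}
\chi(\sigma_1^2)&=\Delta\bigl(y,(g',g)\bigr)\,\Delta\bigl((g',g),(g',g^{g'})\bigr)\\
&=\Delta\bigl((g,g'),(g,g'^{\,g})\bigr)\,\{g,g'\}=\{g',g\}\{g,g'\}.
\end{align*}
This proves independence of choices and the first formula. Symmetry holds because the product is central, and both factors are trivial when $g$ and $g'$ commute. For the second formula we may take $g$ to be an entry of $x$, since conjugation by $N$ preserves blocks. Apply the first formula to the braid in which this strand circles all the others.

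Let $\psi:\tN\to\tilde E_C$ be the unique lift of $N\subseteq E$. It is $E$-equivariant, so \eqref{delta} gives $\lambda(x^{\bu})=\lambda(x)\psi(\delta_x(\bu))$. Thus $\psi$ induces a homomorphism $M_C/L_C\to H_2(E,C)$ with the stated property. It does not depend on $\nu$ or on repetitions in $C$. We may therefore take the $C_i$ distinct and the $\nu_i$ large multiples of $|E|$. Then $\cG_h$ contains a tuple made of runs, and Proposition~\ref{RCP} shows that $\cG_h/\Br_\nu$ is a torsor over $M_C/L_C$. The Conway--Parker theorem now shows that the homomorphism is bijective.
\end{proof}

\begin{Corollary}\label{pseudo}
Let $G$ be pseudosimple and let the $C_i$ be unambiguous. Then
\[
|H_2(G^{[k]},C^k)|=|L_C|^{k-1}\,|H_2(G,C)|^k\qquad(k\ge1).
\]
So Condition~3 holds exactly when every $\epsilon_{ij}$ vanishes, and it always holds for a single class.

If $|\nu|\ge|G|^{100}$, the blocks of $\cG_h$ form a torsor over $M_C$, on which $\Br_\nu$ acts by \eqref{lk}. The map $\lambda:\cG_h/\Br_\nu\to H_2(G,C)$ is bijective, and each orbit consists of $|L_C|$ blocks. If moreover $L_C=0$, then $\AHur_h^*\to\AConf_\nu$ is quasi-full.
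\end{Corollary}

\begin{proof}
The sets $C_i^k$ are $N^k$-classes generating $G^{[k]}$. The definitions give $M_{C^k}=M_C^k$, with $L_{C^k}$ the diagonal copy of $L_C$. By Lemma~\ref{link}, $|H_2(G^{[k]},C^k)|=|M_C|^k/|L_C|$, which is the displayed formula. The second paragraph follows from Proposition~\ref{count}, Lemma~\ref{link} and Theorem~\ref{A}.
\end{proof}

If $G$ is simple, then $\{g,g'\}$ is the commutator of lifts of $g$ and $g'$, and so $L_C=0$. This gives the statement in \S\ref{introthm}.

\subsection{Condition E}
Let $H_2'(G)_C\subseteq H_2(G)_C$ be generated by the $\langle g,z\rangle$ with $g\in\bigcup C_i$ and $z\in N$. Condition~E says that these two groups are equal. In \cite[Proposition 5.2]{RV} it is shown to be equivalent to Condition~3 when $G^{\ab}$ is cyclic and $G\to G^{\ab}$ splits. The general relation is as follows.

\begin{Proposition}\label{E}
Let $G$ be pseudosimple and generated by the unambiguous classes $C_i$. Condition~E holds if and only if $G^{\ab}$ is cyclic and Condition~3 holds. When $G^{\ab}$ is cyclic, $M_C\simeq H_2(G)/H_2'(G)_C$.
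\end{Proposition}

\begin{proof}
Let $\iota:H_2(N)\to H_2(G)$ be the natural map. It takes $[g,z]$ to $\langle g,\ul z\rangle$, so $H_2'(G)_C=\iota(K_C)$. As $N$ is perfect, the cokernel of $\iota$ is $H_2(G^{\ab})$ \cite[\S5.4]{RV}. This group vanishes exactly when $G^{\ab}$ is cyclic. By Lemma~\ref{link}, $H_2(G)=\mathrm{im}\,\iota+H_2(G)_C$. So Condition~E forces $\iota$ to be onto, and hence $G^{\ab}$ to be cyclic.

Now suppose that $G^{\ab}$ is cyclic. It suffices to prove $\ker\iota\subseteq K_C$. For then $H_2(G)/H_2'(G)_C\simeq M_C$, while $H_2(G)/H_2(G)_C\simeq M_C/L_C$.

Take $g\in C_i$, let $a$ be its order modulo $N$, and put $G_i=N\langle g\rangle$. Let $v\in\tN/K_C$ lift $g^a$. The definition of $K_g$ gives $v^g=v$. Let $\gamma$ generate an infinite cyclic group and act on $\tN/K_C$ as $g$ does. Then
\[
\bigl(\langle\gamma\rangle\ltimes\tN/K_C\bigr)/\langle\gamma^av^{-1}\rangle
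\]
is a central extension of $G_i$ by $M_C$ which restricts to $\tN/K_C$ over $N$. Hence $H_2(N)\to M_C$ factors through $H_2(G_i)$.

Let $z\in\ker\iota$. Transfer to the normal subgroup $G_i$ shows that $\sum_{s\in G/G_i}z^s$ vanishes in $H_2(G_i)$. Therefore $[G:G_i]\,z=0$ in $M_C$. The indices $[G:G_i]$ have greatest common divisor $1$, since the $C_i$ generate the cyclic group $G^{\ab}$. So $z\in K_C$.
\end{proof}

The two conditions do differ. Let $T$ be a nonabelian simple group with $H_2(T)=0$, such as $SL_2(8)$. Take the regular wreath product $G=T\wr(\mathbb Z/2)^2$, and let $C$ consist of the classes of two generators of $(\mathbb Z/2)^2$. These classes are unambiguous and $M_C=0$. So Condition~3 holds, while Condition~E fails.

\section{Proof of Theorem~\ref{A}}\label{proofA}

In this section we first show that the stabilizer of a block acts fully on it. We then show that this action is independent of the actions on other blocks and on tuples in smaller groups.

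The first three subsections are used again in Section~\ref{proofB}, so in them $G$ is only assumed centerless. Put
\[
d=|G|\ge6,\qquad n\ge d^{100},\qquad m_0=2^{n/(2d)}.
\]
Then $m_0>n^4$ and $m_0>2^{2d^2}$. Groups named $E$ or $E_1$ have order at most $d$. A block $b$ of a monolithic group is \emph{large} if $|b^*|\ge m_0$. We write $P_b$ and $P_t$ for the stabilizers in $P$ of a block $b$ and a tuple $t$.

We use two elementary facts about degrees $m\ge7$. A nontrivial subgroup of $S_m$ normalized by $A_m$ contains $A_m$. A surjection between two full permutation groups of such degrees is an isomorphism, induced by a unique bijection of the underlying sets.

\subsection{Fullness on one block}

\begin{Lemma}\label{size}
For $x\in\cG_h$, the $P$-orbit of $x^*$ has at least $m_0$ points. If $G$ is monolithic, the block of $x$ is large.
\end{Lemma}

\begin{proof}
Both sizes are unchanged if we move $x$ by $\Br_n$. Use runs whose length is the exponent of $G$. By Lemma~\ref{runs}(2), we may assume that $x$ is a generating tuple followed by $s\ge n/d-d$ runs. Each run has at least two conjugates, because $G$ is centerless. Lemma~\ref{runs}(1) thus gives $2^s$ tuples in the $P$-orbit of $x$.

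If $G$ is monolithic, each run has at least two $N$-conjugates. Conjugating a whole run by one element of $\tN$ gives $\delta_x=1$, so we get $2^s$ tuples in the block. In both cases, divide by $|\Aut(G)|\le2^{d^2}$.
\end{proof}

\begin{Lemma}\label{full}
Let $b$ be a large block of a monolithic group $E$. Let $t$ be a homomorphism from $F$ to a group of order at most $d$. Let $\Omega$ be the set of points of $b^*$ which do not contain $\ker t$. Then $|\Omega|>n+1$, and $P_b\cap P_t$ acts fully on $\Omega$.

Moreover, the stabilizer of $b$ in $\Br_n$ is transitive on ordered triples in $b$ with distinct kernels.
\end{Lemma}

\begin{proof}
At most $2^d$ subgroups contain $\ker t$, so $|\Omega|\ge m_0-2^d>n+1$.

Let $x_1,\dots,x_6\in b$ have distinct kernels in $\Omega$, and let $\mathbf E$ be the image of $\mathbf x=(x_1,\dots,x_6,t)$. For $j\ne i$, the groups $x_i(\ker x_j)$ and $x_i(\ker t)$ are nontrivial normal subgroups of $E$. So they contain its minimal normal subgroup $N$. An iterated commutator of these six kernels lies in their intersection. Its image under $x_i$ still contains $N$, because $N$ is perfect. Hence $\mathbf E\supseteq N^6\times1$.

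A second choice $\mathbf x'=(x_1',\dots,x_6',t)$ agrees with $\mathbf x$ modulo $N^6$, and so has the same image. The universal central extension of $N^6$ is $\tN^6$, and $\delta$ is computed coordinatewise. Thus $\mathbf x\approx\mathbf x'$ with respect to $N^6\subseteq\mathbf E$.

We apply Proposition~\ref{RCP} with $q=d^{12}$, as \eqref{mult} allows. The tuples in $b$ have their nonidentity entries in the same $n'$ positions. From $d^{n'}\ge m_0$ we get $n'\ge d^{98}$. As $|\mathbf E|\le d^7$, some class of $\mathbf E$ occurs in these positions at least $d^{91}>q^7$ times. Its first six coordinates are nontrivial. Taking commutators with each factor $N$ shows that the subgroup it generates contains $N^6$. So a braid takes $\mathbf x$ to $\mathbf x'$. This braid fixes $t$ and stabilizes $b$. With $t$ trivial, we obtain the last assertion.

In general we have shown that the joint stabilizer of $b$ and $t$ in $\Br_n$ is $6$-transitive on $\Omega$. By the classification of finite simple groups, a finite $6$-transitive group is full \cite[\S7.3]{DM}. The normal subgroup $P_b\cap P_t$ has index at most $n!<|\Omega|!/2$, so it too is full.
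\end{proof}

\subsection{Independence of two blocks}

\begin{Lemma}\label{indep}
Let $b$ and $b_1$ be blocks of monolithic groups $E$ and $E_1$. Suppose that $b$ is large, $|E_1|\le|E|$, and $b^*\ne b_1^*$. Let $D\subseteq\Br_n$ be a subgroup which stabilizes both blocks, is normalized by $P_b\cap P_{b_1}$, and acts fully on $b^*$. Then some element of $D$ acts trivially on $b_1^*$ and nontrivially on $b^*$.
\end{Lemma}

\begin{proof}
Suppose not. The action of $D$ on $b^*$ then factors through its action on $b_1^*$. So $|b_1^*|\ge|b^*|$, and $b_1$ is large. Fix $x\in b$, and let $\Omega$ be the set of points of $b_1^*$ not containing $\ker x$.

The two starred blocks are disjoint, so a point of $b_1^*\setminus\Omega$ contains $\ker x$ strictly. It therefore contains the kernel of the reduction $F\to E/N$ of $x$. Every braid stabilizing $b$ fixes this reduction, and hence fixes the point. Thus $D$ fixes $b_1^*\setminus\Omega$ pointwise.

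By Lemma~\ref{full}, the group $J=P_{b_1}\cap P_x$ is full on $\Omega$. It normalizes $D$, which acts nontrivially on $\Omega$, so $D$ is full on $\Omega$. It follows that there is a unique $D$-equivariant bijection $\Omega\to b^*$. By uniqueness it is also $J$-equivariant. But $J$ fixes $x^*\in b^*$ and has no fixed point in $\Omega$.
\end{proof}

\subsection{Locating an alternating quotient}\label{locate}
Let a subgroup $H\subseteq\Br_n$ act fully on a finite set $\Omega$ with $|\Omega|\ge m_0$. Call a finite group \emph{small} if its order is less than $|\Omega|!/2$. Groups of order at most $2^{n^3}$ are small, and so are permutation groups of degree at most $\max(n,d!)$.

For a group $D$ acting on a set $Z$, write $D(Z)$ for the kernel of the action. Call a finite $H$-set $Z$ \emph{negligible} if $H(Z)$ acts fully on $\Omega$.

Suppose that $D\subseteq H$ acts fully on $\Omega$. Each normal subgroup of $D$ acts trivially or fully. If two act fully, then so does their intersection, since it contains their commutator. In particular, subsets, finite unions and finite products of negligible sets are negligible. Applying the same remark to the kernels on the fibers of a map gives the following.

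\medskip
\noindent$(*)$\quad\emph{Let $Z\to Z'$ be a map of finite $H$-sets, with $Z$ not negligible. Let $D\trianglelefteq H$ act fully on $\Omega$ and trivially on $Z'$. Then there is a fiber $Z_0$ such that $D(Z_0)$ acts trivially on $\Omega$. In particular, the image of $D$ in $\Sym(Z_0)$ is not small.}
\medskip

Say that a block $b$ \emph{controls} $\Omega$ if some $D\trianglelefteq H$ stabilizes $b$ and acts fully on $\Omega$, while $D(b^*)$ acts trivially on $\Omega$.

\begin{Lemma}\label{layer}
Let $Z\subseteq\cG(E)$ be $H$-stable and not negligible. Suppose that its image in $\cG(E/V)$ is negligible for every nontrivial normal subgroup $V$. Then $E$ is monolithic and $Z^*$ is not negligible. Every $H$-stable subset of $Z^*$ which is not negligible meets $b^*$ for some block $b$ that meets $Z$ and controls $\Omega$.
\end{Lemma}

\begin{proof}
A point is negligible, so $E\ne1$. If $E$ had two minimal normal subgroups, then $Z$ would embed in a product of two negligible sets. So it has just one, say $V$. Let $\bar Z$ be the image of $Z$ in $\cG(E/V)$.

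Suppose that $V$ is abelian, and let $t\in\bar Z$. The lifts $F\to E$ of $t$ form a torsor over the cocycle group $Z^1(F,V)$, which has order $Q\le d^n$. A braid fixing $t$ acts on this torsor by an affine map, whose linear part is precomposition of cocycles. There are at most $Q^{1+\log_2Q}\le2^{n^3}$ affine maps. This contradicts $(*)$ for $Z\to\bar Z$. So $E$ is monolithic.

Let $Y$ be the set of blocks meeting $Z$. Let $Y_1$ be the set of tuples of $V$-classes arising from $Z$. We have maps of $H$-sets $Y\to Y_1\to\bar Z$. The group $H(\bar Z)\cap P$ is full on $\Omega$, since $S_n$ is small. An element of this group sends each $\gamma_i$ to some $\gamma_i^{f_i}$. Over $t\in\bar Z$, it therefore conjugates the $i$th $V$-class by $t(f_i)\in E/V$. So the group induces at most $d^n$ permutations of each fiber of $Y_1\to\bar Z$. By $(*)$, the set $Y_1$ is negligible. The fibers of $Y\to Y_1$ have at most $|H_2(V)|\le d$ points, by Lemma~\ref{cocycle} and \eqref{mult}. So $Y$ is negligible as well.

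The fibers of $Z\to Z^*$ have at most $d!$ points, so $(*)$ shows that $Z^*$ is not negligible. For the last assertion, map the given subset to the set of starred blocks meeting $Z^*$, and apply $(*)$ with $D=H(Y)$.
\end{proof}

\subsection{End of the proof}
Let $G$ be monolithic and let $b\subseteq\cG_h$ be a block. By Lemmas~\ref{size} and \ref{full}, we may apply \S\ref{locate} with $H=P_b$ and $\Omega=b^*$. By Lemma~\ref{indep}, a block $b_1$ of a group of order at most $d$ can control $\Omega$ only if $b_1^*=b^*$.

Lemma~\ref{layer} and induction on $|E|$ now show that $\cG(E)$ is negligible whenever $|E|<d$. Applying the same lemma to $Z=\cG(G)$ shows that $\cG(G)^*\setminus b^*$ is negligible. So there is a subgroup $D\subseteq P_b$ which is full on $b^*$, fixes the rest of $\cG(G)^*$, and fixes all product-one tuples in proper subgroups of $G$.

Choose a prime $p$ with $d<p<2d$. It does not divide $a=|\Aut(G)|$. Let $\beta\in D$ induce a $p$-cycle on $b^*$, and put $\tau=\beta^a$. An equivariant permutation of a free $\Aut(G)$-orbit has order dividing $a$. Hence $\tau^p$ is trivial on $\cG(G)$, and $\tau$ is trivial on each orbit preserved by $\beta$. So there are $y_1,\dots,y_p\in b$ with distinct kernels such that $\tau$ acts on $\cG(G)$ as
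\[
\prod_{\alpha\in\Aut(G)}(y_1^\alpha\ y_2^\alpha\ \cdots\ y_p^\alpha).
\]
Choose a $D$-conjugate $\tau'$ of $\tau$ whose support in $b^*$ meets that of $\tau$ in exactly one point. Then $[\tau,\tau']$ acts as $\prod_\alpha(x_1^\alpha\,x_2^\alpha\,x_3^\alpha)$ for some triple in $b$ with distinct kernels. By the last assertion of Lemma~\ref{full}, its conjugates in $\Br_n$ give every such triple. These conjugates are pure and still fix the product-one tuples in proper subgroups. This proves (1).

The permutations just constructed generate a normal subgroup of the factor $W_b\wr\Sym(b^*)$ of $\Pi_h$, and this subgroup contains $\Alt(b^*)$. In the quotient, all the coordinate copies of $W_b$ have the same image. Distinct copies commute, and a transposition commutes with any copy outside its support. So the quotient is abelian. This proves (2), and with it the first assertion of (3).

Finally, the starred blocks have more than one point and are permuted by $\Br_\nu$. An orbit containing several of them is imprimitive, and so is not full. \qed

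\section{Proof of Theorem~\ref{B}}\label{proofB}

In this section $G$ is any centerless group. We keep the notation of Section~\ref{proofA}. By Lemma~\ref{size}, $|O|\ge m_0$.

\subsection{Proof of I $\Rightarrow$ II}
Since $|b^*|=|O|$, the block $b$ is large. Lemma~\ref{full}, with $t$ trivial, shows that $P_b\subseteq\Br_\nu$ is full on $b^*$. \qed

\subsection{Proof of II $\Rightarrow$ I}
Apply \S\ref{locate} with $H=\Br_\nu$ and $\Omega=O$. The set $\cG_h$ is not negligible. Let $E$ be a quotient of $G$ of least order in which the image of $\cG_h$ is not negligible. By Lemma~\ref{layer}, the group $E$ is monolithic, and some block $b$ meeting this image controls $O$. Let $D\trianglelefteq\Br_\nu$ be as in the definition of control.

The action of $D$ on $O$ factors through its action on $b^*$, so $b$ is large. The group $P_b$ is full on $b^*$ and normalizes $D$. So $D$ is full on $b^*$, and there is a unique $D$-equivariant bijection $\theta:b^*\to O$. In particular, $D(b^*)=D(O)$ is normal in $\Br_\nu$.

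Let $\beta\in\Br_\nu$. Then $D$ stabilizes $b^\beta$, and it has the same kernel on $(b^\beta)^*$ as on $b^*$. Lemma~\ref{indep} forces $(b^\beta)^*=b^*$. Thus $b^*$ is $\Br_\nu$-stable, and $\theta$ is $\Br_\nu$-equivariant by uniqueness. \qed

\section{New full covers}\label{examples}

This final section gives infinite families of full covers that violate Conditions~1, 2, and 3 in turn. We assume $|\nu|\ge|G|^{100}$ throughout.

\subsection{Failure of Condition 1}
Let $G=T\wr S_3$ with $T=SL_2(8)$. This group is monolithic but not pseudosimple. Let $C_1$ be the class of $(t,t,t)$ for some $t\ne1$. Let $C_2$ and $C_3$ be the classes of a transposition and a $3$-cycle of $S_3$, and take $\nu=(\nu_1,2,1)$.

Each $C_i$ meets a coset of $N=T^3$ in at most one $N$-class, and $M_C=0$. By Proposition~\ref{count}, the blocks correspond to the six product-one triples in $S_3$ with entries of orders $2,2,3$. Conjugation permutes these triples transitively. So $\cF_h^*$ is one starred block, and $\AHur_h^*$ is connected and full.

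\subsection{Failure of Condition 2}
Take $G=S_5$ and $C=(C_{2111},C_{311},C_5)$, where classes are named by cycle type. Lifts of disjoint transpositions to a Schur cover do not commute, so $M_C=0$. Only $C_5$ splits into two $A_5$-classes. There are thus $2^{\nu_3}$ blocks and $2^{\nu_3-1}$ starred blocks.

A full twist of a $5$-cycle with a transposition changes the $A_5$-class of that $5$-cycle alone. So the cover is connected, and it is full exactly when $\nu_3=1$. The small cases in \cite[\S7.2]{RV}, although outside our range, show the same pattern. There the monodromy group is $S_{125}$ for $\nu=(2,2,1)$ and $S_{85}\wr S_2$ for $\nu=(2,1,2)$.

\subsection{Failure of Condition 3}
Take $G=S_6$ and $C=(C_{42},C_6)$, so that $\nu_2$ is even. By \cite[\S5.5]{RV}, $H_2'(G)_C=0$, while $H_2(G)_C=H_2(G)$ has order $2$. Proposition~\ref{E} and Lemma~\ref{link} give $M_C=L_C=\mathbb Z/2$. So there are two blocks, and braids exchange them.

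Outer automorphisms move $C_6$, so $\Aut(G,C)=\Inn(G)$. By \eqref{lk}, conjugation by an odd permutation exchanges the blocks exactly when $\nu_1$ is odd. In that case the cover is connected and full, however large both multiplicities are.

For even $\nu_1$ there are two starred blocks of the same size $m$. The monodromy group is transitive and lies between $A_m\times A_m$ and $S_m\wr S_2$. The intermediate double cover of $\AConf_\nu$ has monodromy $\mathrm{lk}_{12}$ modulo $2$. It is therefore given by the square root of the resultant of the two branch forms.

\subsection{Concluding discussion}
Several things remain undetermined. The exponent $100$ comes from crude estimates, and we make no claim about smaller $|\nu|$. Theorem~\ref{A} determines the block-preserving part of the monodromy group only modulo the commutator subgroup of $\Pi_h$. For simple $G$, the whole group is generated by this commutator subgroup and at most $r(r+1)/2$ twists of two strands. We have no closed formula for the signs of these twists, which decide between alternating and symmetric groups.

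When $G/N$ is nonabelian, the action on the set of blocks involves the Hurwitz action for $G/N$. This can include linear groups coming from abelian chief factors, which we have bounded but not computed. Finally, our results are geometric. They enlarge the supply of full covers available for the conjecture on full number fields in \cite{RV}, but they do not address the specialization step.

\end{document}
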